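\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{\bf Dirac geometry and quasi-Poisson actions\\ beyond strong Dirac maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gt}{\widetilde G}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\Lie}{\mathcal L}
\newcommand{\sour}{\mathsf s}
\newcommand{\tar}{\mathsf t}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\SP}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
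\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Bursztyn and Crainic identified Hamiltonian quasi-Poisson spaces with strong
Dirac maps into $D/G$. We extend their correspondence to Dirac manifolds with
an arbitrary map to $D/G$. Such a manifold is a transversal in a Hamiltonian
quasi-Poisson space exactly when a $K$-theory class vanishes, and the ambient
space is then unique up to stabilization. We also show that group-valued moment
maps are universal: a twisted Dirac manifold is, up to gauge, a transversal in
a Hamiltonian quasi-Poisson manifold of a compact group if and only if the
periods of its 3-form form a finitely generated group. If this group has rank
$r$, then $\max(r,1)+1$ simple factors suffice, and this number is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the relation between Dirac structures and quasi-Poisson
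actions \cite{AK,AKM}. We extend the correspondence between them, due to
Bursztyn and Crainic \cite{BC}, to Dirac manifolds on which no moment map
condition is imposed, and we determine exactly which Dirac manifolds it reaches.

A Manin pair $(\dd,\g)$ has a moment map target $S=D/G$, which carries a Dirac
structure $L_S$ twisted by a closed 3-form $\phi_S$. The main theorem of
\cite{BC} identifies Hamiltonian quasi-Poisson $\g$-spaces with
$J^*\phi_S$-twisted Dirac manifolds $(M,L)$ for which $J:M\to S$ is a
\emph{strong Dirac map}: it must be forward Dirac and satisfy
$\ker(dJ)\cap\ker(L)=0$. Bursztyn, Iglesias Ponte and \v Severa \cite{BIS}
extended the theorem to arbitrary Dirac targets, keeping both conditions on $J$;
see also \cite{IX,MT}. These conditions are restrictive. For instance, a
submanifold of a Hamiltonian space which is transverse to the leaves inherits a
Dirac structure and a map to $S$, but in general neither condition. Mayrand
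\cite{Ma} replaced them by a constant rank assumption, and under further
regularity hypotheses Ait Mohamed and Mayrand \cite{AiM} attached homotopy
Poisson algebras to the resulting objects.

We drop both conditions on $J$ and make no assumption on ranks. A \emph{model}
of $(M,L,J)$ is a Hamiltonian quasi-Poisson space containing $M$ as a
transversal and inducing $L$ and $J$; the theorem of \cite{BC} describes the
models of codimension zero. We prove that restriction to $M$ is a bijection
\[
\left\{\begin{array}{c}\text{Hamiltonian quasi-Poisson spaces with}\\
\text{transversal $M$, up to stable equivalence}\end{array}\right\}
\ \longleftrightarrow\
\big\{(L,J)\ \big|\ \kappa(L)=J^*\kappa(L_S)\big\},
\]
where $\kappa$ is a characteristic class in a quotient of $KO^{-1}(M)$. We then
remove $J$ from the data as well. Every Dirac manifold whose 3-form has finitely
generated periods has, after a gauge transformation, a model with $G$-valued
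moment map for a compact group $G$. This covers all compact and all untwisted
Dirac manifolds. The model fibres over $M$, and its Dirac structure is gauge
equivalent to the pull-back of $L$. Thus, up to pull-back and gauge
transformation, all these Dirac structures occur among the Hamiltonian
quasi-Poisson manifolds of \cite{AKM}.

Besides the theorem of \cite{BC}, we rely on the normal form around Dirac
transversals of Bursztyn, Lima and Meinrenken \cite{BLM}, which extends that of
Frejlich and M\u arcu\c t \cite{FM}. Alekseev and Meinrenken \cite{AM} studied
Dirac structures through the associated orthogonal transformations and observed
that strong Dirac maps induce homotopies; the necessity of our condition on
$\kappa$ is essentially their observation. For $\g=0$ and $\ker(L)$ of constant
rank, coisotropic models were constructed by Cattaneo and Zambon \cite{CZ} and
shown to be unique by Geudens \cite{Ge}. Our existence and uniqueness statements
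are patterned on those for generating functions of Lagrangian submanifolds
\cite{Gi,La,Th}, and the proof of Proposition~\ref{prop:unique} adapts the gluing
of forms along their boundaries used in algebraic surgery \cite{Ra}.

The sections are arranged as follows.

Section~\ref{sec:dirac} recalls the results on Dirac structures and
$D/G$-valued moment maps that we need, and defines models.

Section~\ref{sec:linear} contains the linear algebra. We introduce $\kappa$ and
the \emph{resolutions} of a Lagrangian subbundle, and we show that resolutions
exist when $\kappa$ vanishes and are unique up to adding symplectic vector
bundles.

In Section~\ref{sec:equiv} we classify the models in which the action is free
and normal to $M$ by homotopy classes of resolutions (Theorem~\ref{thm:free}).
From this we deduce the bijection above, together with the lifting of morphisms
(Theorem~\ref{thm:main}).

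Section~\ref{sec:group} treats $G$-valued moment maps. We prove that they are
universal (Theorem~\ref{thm:univ}) and that the number of simple factors in our
group cannot be lowered (Proposition~\ref{prop:sharp}).

\medskip
\noindent{\bf Notation}: Signs follow \cite{BC}. The manifold $M$ is always
connected. A 2-form $b$ on a vector bundle is identified with the map
$e\mapsto i_eb$.

\section{Dirac geometry and Hamiltonian spaces}\label{sec:dirac}

\subsection{Dirac structures and transversals}

A \textbf{Dirac manifold} $(M,L,\phi)$ consists of a closed 3-form $\phi$ and a
Lagrangian subbundle $L\subset TM\oplus T^*M$ whose sections are closed under
\[
[\![(X,\alpha),(Y,\beta)]\!]=([X,Y],\Lie_X\beta-i_Yd\alpha+i_Yi_X\phi).
\]
We write $\ker(L)=L\cap TM$. For $B\in\Omega^2(M)$, the \textbf{gauge
transformation} $\tau_BL=\{(X,\alpha+i_XB)\mid(X,\alpha)\in L\}$ is twisted by
$\phi-dB$. If $f:M'\to M$ is transverse to the leaves of $L$, then
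$f^!L=\{(X,f^*\beta)\mid(df(X),\beta)\in L\}$ is a Dirac structure twisted by
$f^*\phi$. A \textbf{transversal} is an embedded submanifold transverse to the
leaves. We use two facts about a Dirac manifold $(P,L_P,\phi)$.

\begin{enumerate}
\item[(D1)] If $(Y,0)\in\Gamma(L_P)$ and $i_Y\phi=0$, then the flow of $Y$
preserves $L_P$, because bracketing with $(Y,0)$ is the Lie derivative. In
particular, let $p$ be a submersion from $P$ with connected fibres and with a
section $i$. If $\phi$ is a pull-back by $p$ and $\ker(dp)\subset L_P$, then
$L_P=p^!i^!L_P$.

\item[(D2)] \cite[Thm.~5.1]{BLM} A transversal $i:M\hookrightarrow P$ has a
tubular neighbourhood, with projection $p$, on which $L_P=\tau_B(p^!i^!L_P)$ for
a 2-form $B$ with $i^*B=0$ and $dB=p^*i^*\phi-\phi$.
\end{enumerate}

A map $\psi:(M',L',\phi')\to(M,L,\phi)$ is a \textbf{strong Dirac map} if
$\phi'=\psi^*\phi$ and, for every $x\in M'$ and $(Y,\beta)\in L_{\psi(x)}$, there
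is exactly one $X\in T_xM'$ with $d\psi(X)=Y$ and $(X,\psi^*\beta)\in L'$.
Existence of $X$ says that $\psi$ is \textbf{forward Dirac}, and uniqueness that
$\ker(d\psi)\cap\ker(L')=0$. Strong Dirac maps compose, and they remain strong
after gauge transformations by $\psi^*B$ and $B$.

\subsection{$D/G$-valued moment maps}

Let $(\dd,\g)$ be a Manin pair integrated by connected Lie groups $G\subset D$,
with $G$ closed, and let $\rho$ be the dressing action of $\g$ on $S=D/G$. As in
\cite{BC}, fix an isotropic connection on $D\to S$ and an isotropic complement of
$\g$ in $\dd$. The first choice gives a closed 3-form $\phi_S$ and a
$\phi_S$-twisted Dirac structure
\[
L_S=\{(\rho(a),\sigma(a))\mid a\in\g\}\cong\g\ltimes S.
\]
The second gives a Lie quasi-bialgebra $(\g,F,\chi)$ and a map
$\overline\sigma:T^*S\to\g$. Together they give a map $\overline\rho:TS\to\g$. A
\textbf{Hamiltonian quasi-Poisson $\g$-space} is a manifold $P$ with an action
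$\rho_P$, a bivector field $\pi$ and an equivariant map $J_P:P\to S$ such that
\[
\tfrac12[\pi,\pi]=\rho_P(\chi),\qquad \Lie_{\rho_P(a)}\pi=-\rho_P(F(a)),\qquad
\pi^\sharp J_P^*=\rho_P\overline\sigma .
\]

\begin{theorem}[{\cite[Sec.~6]{BC}}]\label{thm:BC}
The formula
\[
L_P=\{(\rho_P(a)+\pi^\sharp\alpha,\ J_P^*\sigma(a)+\alpha
-J_P^*\overline\rho^*\rho_P^*\alpha)\mid a\in\g,\ \alpha\in T^*P\}
\]
is a bijection between Hamiltonian quasi-Poisson structures with moment map
$J_P$ and Dirac structures for which $J_P$ is a strong Dirac map. Among maps over
$S$, the equivariant ones relating the bivector fields are exactly the forward
Dirac maps.
\end{theorem}

We speak of a \textbf{Hamiltonian space} in either description. Its action is
characterized by $dJ_P(\rho_P(a))=\rho(a)$ and
$(\rho_P(a),J_P^*\sigma(a))\in L_P$.

Let $\Gt$ be the simply connected group with Lie algebra $\g$. The action
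groupoid $\Gt\times S$, with $\sour(g,y)=y$ and $\tar(g,y)=gy$, integrates $L_S$.
By \cite{BCWZ,Xu} (see also \cite[Sec.~3.1]{Ma}) it carries a 2-form $\omega$
which pulls back to zero on the units and satisfies
\begin{equation}\label{eq:omega}
d\omega=\sour^*\phi_S-\tar^*\phi_S,\qquad i_{a^r}\omega=\tar^*\sigma(a),\qquad
i_{a^l}\omega=\sour^*\sigma(a).
\end{equation}
Here $a^r$ and $a^l$, for $a\in\g$, are the right and left invariant vector
fields on the groupoid. They trivialize $\ker(d\sour)$ and $\ker(d\tar)$
respectively, and $d\tar(a^r)=\rho(a)$, $d\sour(a^l)=-\rho(a)$.

\subsection{Quasi-Poisson models}

A \textbf{Dirac space over $S$} is a triple $(M,L,J)$, where $J:M\to S$ is any
smooth map and $L$ is any Dirac structure twisted by $J^*\phi_S$. Put
\[
\N(M)=\{(X,a)\in TM\times\g\mid dJ(X)=\rho(a),\ (X,J^*\sigma(a))\in L\}.
\]
The dimension of its fibres may vary. The map $J$ is strong exactly when the
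projection $\N(M)\to M\times\g$ is bijective.

\begin{definition}
A \textbf{model} of $(M,L,J)$ is a Hamiltonian space $P$ with a transversal
$i:M\hookrightarrow P$ such that $J_P\circ i=J$ and $i^!L_P=L$. It is
\textbf{free} if $\rho_P$ induces a fibrewise injective map
$M\times\g\to TP|_M/TM$.
\end{definition}

Two models are \textbf{isomorphic} if neighbourhoods of $M$ in them are
isomorphic as Hamiltonian spaces, by a map fixing $M$ pointwise. Two Hamiltonian
spaces containing $M$ as a transversal are \textbf{stably equivalent} if
neighbourhoods of $M$ in them have a common model, in which the two embeddings of
$M$ agree. Stably equivalent spaces clearly induce the same $L$ and $J$ on $M$.

\section{The linear algebra of models}\label{sec:linear}

\subsection{A characteristic class}

Let $V\to M$ be a vector bundle, and identify $V^*$ with $V$ by a Euclidean
metric. The Lagrangian subbundles of $V\oplus V^*$ are the bundles
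\[
\Lambda_A=\{((1-A)x,(1+A)x)\mid x\in V\},\qquad A\in\Gamma(O(V)),
\]
cf.\ \cite[Sec.~2.4]{AM}. We have $\Lambda_1=V^*$, $\Lambda_{-1}=V$ and
$\Lambda_A\cap V^*\cong\ker(1-A)$.

Embedding $V$ in a trivial bundle and extending $A$ by the identity, we get a
class $[A]$ in $KO^{-1}(M)=\varinjlim\,[M,O(N)]$. Addition in this group is
induced by direct sums, and equally by pointwise products. The classes $[-1_F]$,
with $F$ a vector bundle, have order at most two and form a subgroup. Let $\K(M)$
be the quotient by this subgroup, and let $\kappa(\Lambda_A)\in\K(M)$ be the
image of $[A]$. This class is additive, natural under pull-back of bundles, and
homotopy invariant. In particular it is independent of the metric and unchanged
by gauge transformations.

\begin{lemma}\label{lem:kappa}
The following holds:
\begin{enumerate}
\item[i)] The dimension of $\Lambda\cap V^*$ has constant parity. If it is
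constant, then $\kappa(\Lambda)=0$.
\item[ii)] If $i:M\hookrightarrow P$ is a transversal, then
$\kappa(i^!L_P)=i^*\kappa(L_P)$.
\item[iii)] If $n>\dim M$ and $n\ge3$, every class in $\K(M)$ is represented by a
smooth map $M\to\Spin(n)\to O(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The parity is determined by $\det A$. If $\ker(1-A)$ is a subbundle with
orthogonal complement $F$, then $A|_F$ does not have the eigenvalue $1$, and the
Cayley transform deforms it to $-1_F$.

ii) By (D2), $L_P|_M$ is a gauge transformation of $i^!L_P\oplus E$, where $E$ is
the normal bundle, and $\kappa(E)=0$.

iii) Adding $[-1_\R]$ if necessary, we may take a representative with values in
$SO(N)$. The obstruction to lifting it to $\Spin(N)$ lies in $H^1(M;\Z_2)$ and is
additive. For a line bundle $F\subset M\times\R^N$, the obstruction for
$[-1_F]+[-1_\R]$ is $w_1(F)$, since the reflection along a line has the two unit
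vectors of that line as its lifts to the Pin group. Adding such a class therefore
removes the obstruction. Finally, the pair $(\Spin(N),\Spin(n))$ is
$(n-1)$-connected for $N\ge n$.
\end{proof}

\subsection{Resolutions}

Fix a Lagrangian subbundle $\Lambda\subset V\oplus V^*$, and denote its
projections by $u:\Lambda\to V$ and $w:\Lambda\to V^*$. Thus
$\SP{w\lambda,u\lambda'}=-\SP{w\lambda',u\lambda}$. We consider triples $(E,q,b)$
consisting of a vector bundle $E\to M$, a bundle map $q:E\to V$ and
$b\in\Gamma(\wedge^2E^*)$. A \textbf{solution} of such a triple is a pair
$(e,\lambda)\in E\oplus\Lambda$ with
\begin{equation}\label{eq:sol}
qe=u\lambda,\qquad be=q^*w\lambda .
\end{equation}

\begin{definition}
The triple $(E,q,b)$ is a \textbf{resolution} of $\Lambda$ if all its solutions
are zero. Two resolutions are \textbf{homotopic} if, after an isomorphism of
their bundles, they are joined by a smooth path of resolutions. The
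\textbf{suspension} of a resolution by a symplectic vector bundle $(W,\omega_W)$
is the resolution $(E\oplus W,q\oplus0,b\oplus\omega_W)$.
\end{definition}

For a bundle map $h:E\to\Lambda$, define the \textbf{shift} $(q,b)^h=(q^h,b^h)$
by
\begin{equation}\label{eq:shift}
q^h=q+uh,\qquad
b^h(e,e')=b(e,e')+\SP{whe,qe'}-\SP{whe',qe}+\SP{whe,uhe'}.
\end{equation}
Using that $\Lambda$ is isotropic, one checks that $((q,b)^h)^{h'}=(q,b)^{h+h'}$,
and that $(e,\lambda)\mapsto(e,\lambda+he)$ takes solutions of $(q,b)$ to
solutions of $(q,b)^h$. Hence a shift of a resolution is again a resolution, and
scaling $h$ shows that the two are homotopic.

\begin{proposition}\label{prop:exist}
If $\kappa(\Lambda)=0$, then $\Lambda$ has a resolution.
\end{proposition}

\begin{proof}
Suppose that $(E,q,b)$ resolves some $\Lambda$. Then the following Lagrangian
subbundles have resolutions too.
\begin{enumerate}
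\item[(a)] $\{(u\lambda+Cw\lambda,w\lambda)\}$, for $C:V^*\to V$ skew. Take
$E\oplus V\oplus V^*$, with the map $(e,y,\xi)\mapsto qe+y$ and the 2-form
$b(e,e')+\SP{\xi,y'}-\SP{\xi',y}+\SP{\xi',C\xi}$. A solution has $\xi=w\lambda$
and $y=C\xi$, and then $(e,\lambda)$ satisfies \eqref{eq:sol}.
\item[(b)] $\{(mu\lambda,(m^*)^{-1}w\lambda)\}$, for $m\in\Gamma(GL(V))$. Take
$(E,mq,b)$.
\item[(c)] $\{(u\lambda,w\lambda+Cu\lambda)\}$, for $C:V\to V^*$ skew. Take
$(E,q,b+q^*Cq)$.
\end{enumerate}
Let $R\in\Gamma(O(V))$ with $1+R$ invertible, and put $m=\frac12(1+R)$ and
$C=(1-R)(1+R)^{-1}$. Then $C$ is skew and $(m^*)^{-1}=m(1-C^2)$. So (a), (b),
(c), applied in this order, send $(u\lambda,w\lambda)$ to
$(m(u\lambda+Cw\lambda),\,m(w\lambda+Cu\lambda))$, and hence $\Lambda_A$ to
$\Lambda_{RA}$. It follows that if $\Lambda_A$ has a resolution and $\|A-A'\|<2$
everywhere, then $\Lambda_{A'}$ has one.

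Now let $\Lambda=\Lambda_A$ with $\kappa(\Lambda)=0$. There are bundles $F,F'$
such that $V\oplus F\oplus F'$ is trivial, of rank $N\ge3$, and
$A'=A\oplus(-1_F)\oplus1_{F'}:M\to SO(N)$ is homotopic to the constant map $1$.
The homotopy can be chosen continuous in time for the uniform distance. This is
automatic for compact $M$. In general it follows from the theorem of Calder and
Siegel \cite{CS} that homotopic maps from a finite-dimensional normal space to a
finite complex with finite fundamental group are uniformly homotopic. Subdividing
the homotopy and smoothing, we join $1$ to $A'$ by finitely many smooth maps,
consecutive ones being at distance less than $2$. Since $\Lambda_1$ is resolved
by $(M\times\R^N,\mathrm{id},0)$, the bundle
$\Lambda_{A'}=\Lambda\oplus F\oplus F'^*$ has a resolution $(E,(q,q_F,q_{F'}),b)$.

The solutions of this last triple correspond to the elements
$(e,\lambda,\zeta)\in E\oplus\Lambda\oplus F'^*$ with
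\[
qe=u\lambda,\qquad q_{F'}e=0,\qquad be=q^*w\lambda+q_{F'}^*\zeta .
\]
Taking $e=0$ and $\lambda=0$ shows that $q_{F'}$ is onto, so $\ker(q_{F'})$ is a
subbundle. Any solution of the restriction of $(q,b)$ to it extends to such a
triple $(e,\lambda,\zeta)$, and is therefore zero. So this restriction resolves
$\Lambda$.
\end{proof}

\begin{proposition}\label{prop:unique}
Any two resolutions of $\Lambda$ have homotopic suspensions.
\end{proposition}

\begin{proof}
Let $(E_i,q_i,b_i)$, $i=0,1$, be resolutions. The map
$(e,\lambda)\mapsto(q_0e-u\lambda,\,b_0e-q_0^*w\lambda)$ from $E_0\oplus\Lambda$
to $V\oplus E_0^*$ is injective, hence bijective. Therefore
\[
W=\{(e_0,e_1,\lambda)\in E_0\oplus E_1\oplus\Lambda\mid q_0e_0=q_1e_1+u\lambda\}
\]
is a vector bundle, the projection $\pr_1:W\to E_1$ is onto, and its kernel $K$
has the same rank as $E_0$. Shift $\pr_1^*(q_1,b_1)$ by the projection
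$W\to\Lambda$. The result has the form $(q_0\pr_0,\widetilde b)$. We set
$\omega_W=\widetilde b-\pr_0^*b_0$.

On $E_0\oplus W$, let $(q',b')$ be the shift of $(q_0\oplus0,b_0\oplus\omega_W)$
by $(e,(e_0,e_1,\lambda))\mapsto-\lambda$. The graph of $\pr_0:W\to E_0$ is a
complement of $E_0\oplus0$. We identify it with $W=E_1\oplus K$, after choosing a
splitting of $\pr_1$. By construction $(q',b')$ restricts on this graph to
$\pr_1^*(q_1,b_1)$. For $k=(e_0,0,\lambda)\in K$ and $e\in E_0\oplus0$, formula
\eqref{eq:shift} gives
\[
b'(k,e)=b_0(e_0,e)-\SP{w\lambda,q_0e}.
\]
If this vanishes for all $e$, then $(e_0,\lambda)$ is a solution of $(q_0,b_0)$,
so $k=0$. Thus $b'$ pairs $K$ perfectly with $E_0$.

In summary, the pair $(q',b')$ on $E_1\oplus K\oplus E_0$ restricts to
$(q_1\oplus0,b_1\oplus0)$ on $E_1\oplus K$, and it pairs $K$ perfectly with
$E_0$. Every pair with these two properties is a resolution. Indeed, let
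$((e_1,k,e),\lambda)$ be a solution. Testing the second equation of
\eqref{eq:sol} on $K$ gives $e=0$. Then $(e_1,\lambda)$ is a solution of
$(q_1,b_1)$, so it is zero. Testing on $E_0$ now gives $k=0$.

We may therefore scale to zero both $q'|_{E_0}$ and the components of $b'$ on
$E_0\times(E_1\oplus E_0)$. This is a homotopy from $(q',b')$ to a suspension of
$(E_1,q_1,b_1)$ by $K\oplus E_0$. Undoing the shift, we see that
$(q_0\oplus0,b_0\oplus\omega_W)$ is a resolution in the same homotopy class. In
particular $\omega_W$ is nondegenerate, so this resolution is a suspension of
$(E_0,q_0,b_0)$.
\end{proof}

\section{The equivalence theorem}\label{sec:equiv}

\subsection{The Lagrangian subbundle of a Dirac space}

Given a Dirac space $(M,L,J)$, put $V=T^*M\oplus J^*TS$ and
$\Lambda=L\oplus(M\times\g)$. For $\lambda=((X,\alpha),a)\in\Lambda$, define
\begin{equation}\label{eq:uw}
u\lambda=(J^*\sigma(a)-\alpha,\ \rho(a)-dJ(X))\in V,\qquad
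w\lambda=(X,\sigma(a))\in V^* .
\end{equation}

\begin{lemma}\label{lem:Lambda}
The map $(u,w)$ embeds $\Lambda$ as a Lagrangian subbundle of $V\oplus V^*$, with
$\Lambda\cap V^*\cong\N(M)$ and $\kappa(\Lambda)=J^*\kappa(L_S)-\kappa(L)$.
\end{lemma}

\begin{proof}
Since $L$ and $L_S$ are Lagrangian, $(u,w)$ is injective and
$\SP{w\lambda,u\lambda}=0$. Moreover $\Lambda$ and $V$ have the same rank, and
$\ker(u)\cong\N(M)$. The image stays Lagrangian if $dJ$ and its dual $J^*$ are
multiplied by $t\in[0,1]$ in \eqref{eq:uw}. At $t=0$ it is the direct sum of
$\{(-\alpha,X)\mid(X,\alpha)\in L\}$ and of the bundle $L_S$ pulled back to $M$.
If $L=\Lambda_A$, the first summand is $\Lambda_{-A^{-1}}$, whose class is
$-\kappa(L)$.
\end{proof}

\subsection{Induction}

Let $(Z,L_Z,f)$ be a Dirac space. On $P=\Gt\times Z$, with projection $\pr$ to
$Z$ and $\hat f(g,z)=(g,f(z))$, put
\begin{equation}\label{eq:ind}
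L_P=\tau_{\hat f^*\omega}(\pr^!L_Z),\qquad J_P=\tar\circ\hat f .
\end{equation}
By \eqref{eq:omega}, $L_P$ is twisted by $J_P^*\phi_S$. We call $P$ the
\textbf{induced space}. It contains $Z=\{1\}\times Z$ as a transversal, on which
it induces $L_Z$ and $f$.

\begin{lemma}\label{lem:ind}
The following holds:
\begin{enumerate}
\item[i)] $J_P$ is forward Dirac, and the fibre of $\ker(dJ_P)\cap\ker(L_P)$ at
$(g,z)$ is isomorphic to $\N(Z)_z$. If $\N(Z)=0$, then $P$ is a Hamiltonian space
whose action is left multiplication on $\Gt$.
\item[ii)] Let $Z$ be a connected submanifold of a Hamiltonian space $Q$ such
that $\g\oplus T_zZ\to T_zQ$ is an isomorphism for all $z\in Z$. Then $Z$ is a
transversal with $\N(Z)=0$, and near $Z$ the space $Q$ is isomorphic to the space
induced from $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The vector field $a^r$ on $\Gt\times Z$ is $J_P$-related to $\rho(a)$, and
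$(a^r,J_P^*\sigma(a))\in L_P$ by \eqref{eq:omega}. So $J_P$ is forward Dirac. A
vector $Y\in\ker(dJ_P)$ satisfies $d\hat f(Y)=-a^l$ for a unique $a\in\g$. With
$X=d\pr(Y)$, this identifies $\ker(dJ_P)$ with the pairs $(X,a)$ such that
$df(X)=\rho(a)$. We have $i_Y\hat f^*\omega=-\pr^*f^*\sigma(a)$, so
$Y\in\ker(L_P)$ if and only if $(X,f^*\sigma(a))\in L_Z$.

ii) The orbits lie in the leaves, so $Z$ is a transversal. The local action of
$\Gt$ identifies a neighbourhood of $Z$ in $Q$ with a neighbourhood of $Z$ in
$\Gt\times Z$ having connected fibres over $Z$. Under this identification
$\rho_Q(a)=a^r$, and $J_Q=\tar\circ\hat f$ with $f=J_Q|_Z$ by equivariance. By
\eqref{eq:omega}, $\tau_{-\hat f^*\omega}L_Q$ is twisted by $\pr^*f^*\phi_S$ and
contains every $(a^r,0)$. By (D1) it equals $\pr^!L_Z$. Finally $\N(Z)=0$ by i).
\end{proof}

\subsection{The classification of free models}

Let $P$ be a free model of $(M,L,J)$, and put $E=TP|_M/(TM\oplus\rho_P(\g))$.
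Since $M$ is a transversal, $L_P|_M\to E$ is onto. Choose a splitting
$e\mapsto(Y_e,\alpha_e)$ and define $q:E\to V$ and $b\in\Gamma(\wedge^2E^*)$ by
\begin{equation}\label{eq:inv}
qe=(\alpha_e|_{TM},\,dJ_P(Y_e)),\qquad b(e,e')=\alpha_e(Y_{e'}).
\end{equation}

\begin{theorem}\label{thm:free}
The assignment $P\mapsto(E,q,b)$ is a bijection from isomorphism classes of free
models of $(M,L,J)$ to homotopy classes of resolutions of the Lagrangian
subbundle \eqref{eq:uw}.
\end{theorem}

\begin{proof}
\emph{Step 1: standard models.} Let $p:E\to M$ be a vector bundle and $U$ a
fibrewise convex open neighbourhood of $M$. Consider pairs $(f,B)$, where
$f:U\to S$ extends $J$, and $B\in\Omega^2(U)$ pulls back to zero on $M$ and
satisfies $dB=p^*J^*\phi_S-f^*\phi_S$. Then $(U,\tau_B(p^!L),f)$ is a Dirac
space. Along $M$ we have $TU=TM\oplus E$, and we define the \emph{linear part} of
$(f,B)$ by
\[
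qe=(q_Me,q_Se)=(i_eB|_{TM},\,df(e)),\qquad b=B|_{E\times E}.
\]
At a point of $M$, a pair $((X,e),a)$ lies in $\N(U)$ if and only if there is
$\alpha$ with $(X,\alpha)\in L$ and
\[
dJ(X)+q_Se=\rho(a),\qquad J^*\sigma(a)-q_Me=\alpha,\qquad
q_S^*\sigma(a)+q_M^*X=be .
\]
These are the equations \eqref{eq:sol} for $\lambda=((X,\alpha),a)$. So $\N(U)$
vanishes along $M$ if and only if $(E,q,b)$ is a resolution. In that case it
vanishes near $M$. After shrinking $U$, Lemma~\ref{lem:ind} makes $\Gt\times U$ a
free model, which we call \emph{standard}.

\emph{Step 2: all linear parts occur.} Let $H$ be the radial homotopy operator on
$U$. Forms in its image vanish at the points of $M$, and $dH\gamma=\gamma$ if
$\gamma$ is closed and pulls back to zero on $M$. Fix a complete metric on $S$.
Near $M$, the pairs $(f,B)$ of Step 1 are exactly those of the form
\begin{equation}\label{eq:param}
f=\exp\circ\,\xi,\qquad B=H(p^*J^*\phi_S-f^*\phi_S)+d\theta,
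\end{equation}
where $\xi:U\to J^*TS$ is fibre-preserving, $\theta\in\Omega^1(U)$, and both
vanish at the points of $M$. The linear part depends linearly on $(\xi,\theta)$.
This linear map has a linear right inverse: using a connection on $E$, take
$\xi(e)=q_Se$ and $\theta_e(X,e')=\SP{q_Me,X}+\frac12b(e,e')$. Hence every
resolution is the linear part of a standard model. Also, every smooth path of
linear parts lifts to a smooth path $(\xi_t,\theta_t)$ with prescribed end
points.

\emph{Step 3: every free model $P$ is isomorphic to a standard one.} Choose a
submanifold $Z\supset M$ with $TP=\rho_P(\g)\oplus TZ$ along $Z$. By
Lemma~\ref{lem:ind}, near $Z$ the space $P$ is induced from $Z$. The leaves of
the induced space are the preimages of the leaves of $Z$, so $M$ is a transversal
in $Z$. Now apply (D2) to $M\subset Z$.

\emph{Step 4: the assignment is well defined and onto.} Two splittings in
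\eqref{eq:inv} differ by a map into the kernel of $L_P|_M\to E$. An element of
this kernel has the form $(Y,\alpha)$ with $Y=\rho_P(a)-X$ and $X\in TM$.
Subtracting it from $(\rho_P(a),J_P^*\sigma(a))$ shows that
$\lambda=((X,J^*\sigma(a)-\alpha|_{TM}),a)$ lies in $\Lambda$. By \eqref{eq:uw}
and the isotropy of $L_P$, for every $(Y',\alpha')\in L_P$ at the same point,
\[
(\alpha|_{TM},dJ_P(Y))=u\lambda,\qquad
\alpha(Y')=\SP{w\lambda,(\alpha'|_{TM},dJ_P(Y'))}.
\]
So a change of splitting changes $(q,b)$ by a shift \eqref{eq:shift}. For a
standard model, the splitting $e\mapsto(e,\,i_e(\pr^*B+\hat f^*\omega))$ gives
the linear part, because $\omega$ pulls back to zero on the units. By Steps 1--3,
\eqref{eq:inv} is thus always a resolution, its homotopy class depends only on
the isomorphism class of $P$, and every class occurs.

\emph{Step 5: injectivity.} Consider two standard models with homotopic linear
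parts. By Step 2 they are joined by a path $(\xi_t,\theta_t)$ all of whose linear
parts are resolutions. We take $t\in\R$, with the path constant for $t\le0$ and
for $t\ge1$. Let $U_t$ denote $U$ with the Dirac space structure at time $t$.
Shrink $U$ so that $\N(U_t)=0$ for all $t$.

View $\xi_t$ as a map on $U\times\R$ and $\theta_t$ as a 1-form on $U\times\R$
without $dt$ component. Formula \eqref{eq:param} then defines $(f,B)$ on
$U\times\R$. This makes $U\times\R$ a Dirac space, with Dirac structure $\tau_B$
of the pull-back of $L$, which induces $U_t$ on each slice. An element $(X,a)$ of
$\N(U\times\R)$ with $dt(X)=0$ lies in $\N(U_t)$, so it is zero. Thus the fibres
of $\N(U\times\R)$ have dimension at most one. Along $M\times\R$ they contain
$(\partial_t,0)$, since $df(\partial_t)=0$ and $i_{\partial_t}B=0$ there. By
Lemmas~\ref{lem:kappa}\,i) and \ref{lem:Lambda} their dimension has constant
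parity, so it is one everywhere.

By Lemma~\ref{lem:ind}\,i), on the induced space $Q=\Gt\times U\times\R$ the
intersection $\ker(dJ_Q)\cap\ker(L_Q)$ is a line bundle on which $dt$ does not
vanish. Let $Y$ be its section with $dt(Y)=1$; it equals $\partial_t$ along
$\{1\}\times M\times\R$. The flow of $Y$ preserves $J_Q$, and it preserves $L_Q$
by (D1). Its time-one map is defined near $M$ in the slice $t=0$ and carries this
slice to the slice $t=1$, fixing $M$ and preserving the induced Dirac structures.
By Theorem~\ref{thm:BC}, it is an isomorphism between the two models.
\end{proof}

The suspension of resolutions has a geometric counterpart. Let $P=\Gt\times U$ be
a standard model and $(W,\omega_W)$ a symplectic vector bundle over $M$. Let
$\theta_W$ be the 1-form on $W$ that Step 2 assigns to $q=0$, $b=\omega_W$. Pull
$J_P$ and $L_P$ back to $P\times_MW$ and apply the gauge transformation by
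$d\theta_W$. Near $M$ this gives a standard model $P[W]$, the \textbf{suspension}
of $P$, whose linear part is the suspension of that of $P$. Near $M$, the zero
section makes $P[W]$ a model of $P$. For trivial $W$, $P[W]$ is the product of
$P$ with a symplectic vector space. By Theorem~\ref{thm:free}, $P[W]$ is well
defined up to isomorphism for every free model $P$.

\subsection{The stable equivalence}

\begin{theorem}\label{thm:main}
Let $(M,L,J)$ be any Dirac space over $S=D/G$. The following holds:
\begin{enumerate}
\item[i)] $(M,L,J)$ has a model if and only if $\kappa(L)=J^*\kappa(L_S)$. In
this case it has a free model $P=\Gt\times U$, where $U$ is an open disc bundle
over $M$, such that $L_P=\tau_\Omega(p^!L)$ for the projection $p:P\to M$ and a
2-form $\Omega$.
\item[ii)] Any two free models have isomorphic suspensions. Any two models are
stably equivalent.
\item[iii)] Let $\psi:(M',L',J')\to(M,L,J)$ be a strong Dirac map over $S$, and
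let $P$ be as in i). Then $M'\times_MP$ is a free model of $M'$, and its
projection to $P$ is a morphism of Hamiltonian quasi-Poisson spaces.
\end{enumerate}
Hence restriction to $M$ is a bijection from stable equivalence classes of
Hamiltonian quasi-Poisson spaces with transversal $M$ to Dirac space structures
$(L,J)$ on $M$ with $\kappa(L)=J^*\kappa(L_S)$.
\end{theorem}

Theorem~\ref{thm:BC} describes the classes that have a representative with $P=M$:
they are those for which $J$ is strong, and that representative is unique. For
all other classes, enlarging $M$ is unavoidable.

\begin{proof}
i) Let $P$ be a model, which we may take connected. Then $\N(P)$ has constant
rank, so $\kappa(L_P)=J_P^*\kappa(L_S)$ by Lemmas~\ref{lem:kappa}\,i) and
\ref{lem:Lambda}. Restricting to $M$ and using Lemma~\ref{lem:kappa}\,ii) gives
$\kappa(L)=J^*\kappa(L_S)$. Conversely, this equality means that
$\kappa(\Lambda)=0$. So $\Lambda$ has a resolution by
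Proposition~\ref{prop:exist}. A standard model with this linear part has the
stated form, with $\Omega=\pr^*B+\hat f^*\omega$.

ii) The first claim follows from Proposition~\ref{prop:unique} and
Theorem~\ref{thm:free}. Let $P_0,P_1$ be arbitrary connected models. Each $P_i$
is a model of itself, so by i) it has a free model $Q_i$. Then $Q_i$ is also a
free model of $M$. Hence $Q_0[W_0]\cong Q_1[W_1]$ near $M$ for suitable
$W_0,W_1$, and this space is a common model of neighbourhoods of $M$ in $P_0$ and
$P_1$.

iii) Let $p':P'=M'\times_MP\to M'$ and $\Psi:P'\to P$ be the projections. Since
$TP'=TM'\times_{TM}TP$, the map $\Psi$ is strong for $p'^!L'$ and $p^!L$. It is
therefore strong for $L_{P'}=\tau_{\Psi^*\Omega}(p'^!L')$ and $L_P$. So
$J_P\circ\Psi$ is strong, and Theorem~\ref{thm:BC} makes $\Psi$ a morphism of
Hamiltonian quasi-Poisson spaces. The section $x\mapsto(x,\psi(x))$ embeds $M'$
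as a transversal. It induces $J'$, and it induces $L'$ because $\Omega$ pulls
back to zero on $M$. The model is free because $\Psi$ is equivariant and maps
$M'$ into $M$.
\end{proof}

\subsection{Examples}

\begin{example}[No obstruction locally]
If $M$ has the homotopy type of a 2-dimensional complex, then $\K(M)=0$ by
Lemma~\ref{lem:kappa}\,iii), since $\Spin(n)$ is 2-connected. So every Dirac
space structure on such an $M$ has a model. In particular, every Dirac space has
a model near each of its points.
\end{example}

\begin{example}[Constant rank]
Suppose that $\N=\N(M)$ has constant rank $k$. These are the infinitesimal
1-shifted coisotropics of \cite{Ma,AiM}; they include the forward Dirac maps for
which $\ker(dJ)\cap\ker(L)$ has constant rank. Here no stabilization is needed
for uniqueness: \emph{there is a unique free model of dimension
$\dim M+\dim\g+k$ up to isomorphism, and there is none of smaller dimension.}

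Indeed, a triple $(E,q,b)$ defines $\varepsilon:E\to\N^*$ by
$\varepsilon(e)(\lambda)=\SP{w\lambda,qe}$. For a resolution $\varepsilon$ is
onto, since otherwise there is a nonzero solution $(0,\lambda)$. Conversely,
suppose that $\varepsilon$ is bijective. A solution has $\varepsilon(e)=0$ by
isotropy, so $e=0$; then $\lambda\in\N$ and $\varepsilon^*\lambda=0$, so
$\lambda=0$. Since $w$ is injective on $\N$, the triples with $E=\N^*$ and
$\varepsilon=\mathrm{id}$ form a nonempty affine space, and
Theorem~\ref{thm:free} applies. For $\g=0$ this is the Poisson manifold
constructed in \cite{CZ}; cf.\ \cite[Sec.~5]{Ge}.
\end{example}

\begin{remark}
We used the groupoid $\Gt\times S$ only through properties shared by all
presymplectic groupoids $\mathcal G$. Replacing Theorem~\ref{thm:BC} by its
extension in \cite{BIS}, and $\Gt\times Z$ by a neighbourhood of $Z$ in
$\mathcal G\times_SZ$, the same proofs give the statements about germs along $M$
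for any integrable twisted Dirac manifold $S$.
\end{remark}

\section{$G$-valued moment maps}\label{sec:group}

\subsection{Universality}

Let $G$ be a compact connected Lie group with a nondegenerate invariant symmetric
form on $\g$. For the Manin pair $(\g\oplus\overline\g,\g)$ we have $S=G$, and
the Hamiltonian spaces are the Hamiltonian quasi-Poisson manifolds of \cite{AKM}.
Here $\phi_S$ is minus the Cartan 3-form, and in the right trivialization
\[
(L_S)_g=\{((1-\Ad_g)a,\tfrac12(1+\Ad_g)a)\mid a\in\g\},
\]
see \cite[Sec.~4.2]{BC}. If the form is positive definite, it follows that
\begin{equation}\label{eq:Ad}
\kappa(L_S)=[\Ad].
\end{equation}
Changing the sign of the form on a simple ideal replaces the corresponding
summand of $\Ad$ by its inverse.

On every $\mathfrak{so}(N)$ we use the same positive multiple of
$-\mathrm{tr}(xy)$, chosen so that the Cartan 3-form $\eta$ on $SO(N)$ has
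integral periods for all $N$. We also write $\eta$ for the corresponding
bi-invariant forms on $O(N)$ and $\Spin(N)$. These forms are compatible with the
standard inclusions, they change sign under inversion, and
$(gg')^*[\eta]=g^*[\eta]+g'^*[\eta]$ for maps $g,g'$ into the group. For a closed
3-form $\phi$ on $M$, let $\Per(\phi)\subset\R$ be the group of its periods on
$H_3(M;\Z)$.

\begin{theorem}\label{thm:univ}
For a connected Dirac manifold $(M,L,\phi)$, the following are equivalent:
\begin{enumerate}
\item[a)] $\Per(\phi)$ is finitely generated.
\item[b)] For some Manin pair, some $J:M\to D/G$ and some $B\in\Omega^2(M)$, the
triple $(M,\tau_BL,J)$ is a Dirac space which has a model.
\item[c)] Statement b) holds with a $G$-valued moment map, for a positive
definite invariant form and the group
\[
G=\Spin(n+1)\times\Spin(n)^k,\qquad n=\max(\dim M+1,5),\quad
k=\max(\operatorname{rank}\Per(\phi),1).
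\]
\end{enumerate}
If $\phi=0$, one can take $B=0$ in c).
\end{theorem}

\begin{proof}
Clearly c) implies b). Assume b). Choose maximal compact subgroups $K\subset G$
and $K'\subset D$ with $K\subset K'$. Then $D/G$ is homotopy equivalent to the
compact manifold $K'/K$, so $\Per(\phi_S)$ is finitely generated. Since
$\phi-dB=J^*\phi_S$, we have $\Per(\phi)\subset\Per(\phi_S)$, and a) follows.

Assume a), and let $\mu_1,\dots,\mu_r$ be a basis of $\Per(\phi)$. By the
universal coefficient theorem, $[\phi]=\sum\mu_ix_i$ for integral classes $x_i$.
Each $x_i$ is pulled back from a skeleton of $K(\Z,3)$, which can be taken to be
a finite complex. By a theorem of Serre \cite[Ch.~V]{Se}, every degree 3 integral
class on a finite complex has a nonzero multiple which is the pull-back of the
generator under a map to $S^3$. We obtain smooth maps
$g_i:M\to S^3=\Spin(3)\subset\Spin(n)$ and real numbers $c_i\ne0$ with
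\[
[\phi]=-\sum_{i=1}^kc_i\,g_i^*[\eta].
\]
Inverting $g_i$ if necessary, we may assume $c_i>0$. If $r=0$, we take $g_1=1$
and $c_1=1$.

For $g:M\to\Spin(n)$, let $[g]$ and $[\wedge^2g]$ in $\K(M)$ be the classes given
by the vector and the adjoint representation. By Lemma~\ref{lem:kappa}\,iii)
there is $g_0:M\to\Spin(n)$ with
\[
[g_0]=\kappa(L)-\sum_{i=1}^k[\wedge^2g_i].
\]
Scale the forms on the $k+1$ factors of $G$ by $c_1,c_1,c_2,\dots,c_k$. Using
$\Spin(n)\subset\Spin(n+1)$, define
\[
J=(g_0,\ g_0^{-1}g_1,\ g_2,\ \dots,\ g_k):M\to G .
\]
The two contributions of $g_0$ to $J^*[\phi_S]$ cancel, so $J^*[\phi_S]=[\phi]$.
Thus $J^*\phi_S=\phi-dB$ for some $B$. If $\phi=0$, then $J=(g_0,g_0^{-1})$ and
$J^*\phi_S=0$, so we can take $B=0$.

The contributions of $g_0$ to $J^*\kappa(L_S)$ do not cancel, because
$\mathfrak{so}(n+1)=\wedge^2\R^n\oplus\R^n$ as a representation of $\Spin(n)$. By
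\eqref{eq:Ad},
\[
J^*\kappa(L_S)=\big([\wedge^2g_0]+[g_0]\big)
+\big([\wedge^2g_1]-[\wedge^2g_0]\big)+\sum_{i=2}^k[\wedge^2g_i]=\kappa(L).
\]
Since $\kappa(\tau_BL)=\kappa(L)$, Theorem~\ref{thm:main} gives a model.
\end{proof}

By Theorem~\ref{thm:main}\,i), the model in c) can be taken to be a free
$G$-manifold $G\times U$ whose leaves are the preimages of the leaves of $L$.
These models are noncompact in general; we make no claim about compact ones.

Condition a) holds whenever $M$ is compact or $\phi$ is exact. It is not
automatic. On the complement of an infinite closed discrete subset of $\R^4$
there is a closed 3-form $\phi$ with periods $1,\frac12,\frac13,\dots$, and
$T^*M$ is a $\phi$-twisted Dirac structure.

\subsection{The number of simple factors}

\begin{proposition}\label{prop:sharp}
For every $r\ge0$ there is a connected Dirac manifold $(M_r,L,\phi)$, with
$\Per(\phi)\cong\Z^r$, with the following property. If a gauge transformation of
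$L$ has a model with $G$-valued moment map, for a compact connected group $G$ and
any nondegenerate invariant form, then $\g$ has at least $\max(r,1)+1$ simple
factors.
\end{proposition}

\begin{proof}
The map $[A]\mapsto A^*[\eta]$ is additive and kills torsion, so it defines a
natural homomorphism $h:\K(M)\to H^3(M;\R)$. Let $\g$ have simple factors
$\g_1,\dots,\g_m$, and let $\gamma_i\in H^3(G;\R)$ be the pull-back of $[\eta]$
under $\Ad:G\to SO(\g_i)$. The classes $\gamma_i$ have integral periods. By
\eqref{eq:Ad}, and since invariant forms on $\g_i$ are proportional,
\begin{equation}\label{eq:classes}
[\phi_S]=\sum_{i=1}^mc_i\gamma_i\quad\text{with all }c_i\ne0,\qquad
h(\kappa(L_S))=\sum_{i=1}^m\pm\gamma_i .
\end{equation}

For $r\ge1$, let $M_r=SU(2)^{r+1}$, with factors indexed by $0,\dots,r$. Give it
the Dirac structure $L_S$ above, for the positive definite form which is $\nu_i$
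times a fixed one on the $i$th factor. Here $\nu_1,\dots,\nu_r$ are linearly
independent over $\mathbb Q$ and $\nu_0=2\nu_1$. Then $\Per(\phi)\cong\Z^r$. Let
$z_i\in H_3(M_r;\Z)$ be the class of the $i$th factor, and put $z=2z_1-z_0$. Then
\begin{equation}\label{eq:z}
\SP{[\phi],z}=0,\qquad\SP{h(\kappa(L)),z}\ne0,
\end{equation}
since $h(\kappa(L))$ takes the same nonzero value on all $z_i$. Let $M_0$ be a
tubular neighbourhood of the sphere $\{(g^{-1},g^2)\}\subset M_1$. This sphere
represents $z$, so $\phi$ is exact on $M_0$, and \eqref{eq:z} holds there too.

Suppose that $J:M_r\to G$ extends to a model, with $m\le\max(r,1)$. Then
$[\phi]=J^*[\phi_S]$, and $\kappa(L)=J^*\kappa(L_S)$ by Theorem~\ref{thm:main}.
The numbers $c_i$ in \eqref{eq:classes} are linearly independent over
$\mathbb Q$. For $r\ge1$ this is because their span contains $\Per(\phi)$; for
$r=0$ there is at most one of them, and it is nonzero. So $\SP{[\phi],z}=0$
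forces $\SP{\gamma_i,J_*z}=0$ for all $i$. Hence $\SP{h(\kappa(L)),z}=0$,
contradicting \eqref{eq:z}.
\end{proof}

The manifold $M_0$ also shows that the condition in Theorem~\ref{thm:main}\,i)
cannot be omitted for any Manin pair. After a gauge transformation, its Dirac
structure is untwisted and has $\kappa\neq0$. With a constant map to $D/G$, it is
therefore a Dirac space which has no model.

\end{document}
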